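\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\hf}{\operatorname{hf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defin}[1]{\textbf{#1}}

\title[On weak and Stein deformation classes of fillings]{On weak and Stein
deformation classes of symplectic fillings:\\
Fragile monodromy and the failure of quasiflexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

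\begin{abstract}
Lisi, Van Horn-Morris and Wendl asked whether two Stein domains can be
symplectically deformation equivalent without being Stein deformation
equivalent. We show that for deformations through weak fillings, this happens
in every dimension $2n\ge 6$. A single weak deformation class of fillings of a
fixed contact manifold can contain infinitely many Stein fillings with pairwise
non-symplectomorphic completions. Every finitely presented group occurs as a
symplectic invariant of such a filling, in a weak deformation class that depends
only on the dimension and the numbers of generators and relators. It follows
that strong deformation equivalence is undecidable even within one weak
deformation class. The question remains open in dimension four, and for
deformations through strong fillings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Stein domain can be deformed in several senses. One may move it through Stein
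domains, through Liouville domains, or merely through symplectic fillings of its
contact boundary, with no control on the cohomology class of the symplectic
form. Lisi, Van Horn-Morris and Wendl \cite{LVW2} discovered that these notions
can coincide even in the absence of an $h$-principle. They proved for instance
that if a Stein surface carries a planar Lefschetz fibration over the disk, then
every Stein structure that can be reached from it through weak fillings is Stein
homotopic to it. They called such behavior \emph{quasiflexibility}, and asked in
\cite[\S 1.4]{LVW2} whether it ever fails: can two Stein domains be
symplectically deformation equivalent but not Stein deformation equivalent?

The purpose of this paper is to show that for deformations through weak
fillings, the answer is yes in every dimension $2n\ge 6$. The examples fill one
of the simplest spinal open books. They have the same contact boundary, and they
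all become symplectomorphic after an arbitrarily small non-exact perturbation.
Before the perturbation, they are at least as hard to classify as finitely
presented groups. The forms of the question that we do not settle are listed in
\S\ref{sec:open}.

\subsubsection*{Main ideas and difficulties}

The construction combines two known phenomena.
\begin{enumerate}
\item If the base of a symplectic fibration has positive genus, then the
fibration can have a great deal of monodromy that is invisible on its contact
boundary.
\item Seidel \cite{Seidel:lectures} observed that the squared Dehn twist on
$T^*S^2$ is \emph{fragile}: it becomes symplectically isotopic to the identity
once the symplectic form is made slightly non-exact.
\end{enumerate}
A fibration whose hidden monodromy is fragile can therefore be untwisted without
disturbing the contact structure on its boundary.

Two things have to be supplied. First, we need many fragile symplectomorphisms
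in every dimension, although Dehn twists on $T^*S^m$ for $m>2$ cannot be fragile,
as there is no second cohomology to deform with. We use instead words of total
exponent zero in the twists along two Lagrangian spheres that become isotopic
after the perturbation, but have large Floer cohomology before it.

Second, the monodromy has to be recovered from the symplectic manifold alone.
The invariant must survive all symplectomorphisms, with no condition at
infinity, and yet be destroyed by an arbitrarily small deformation. We obtain it
by asking which homology classes in each cyclic cover are represented by closed
exact Lagrangians. Carrying a test Lagrangian around a loop in the base produces
a periodic sequence of Floer ranks. If the monodromy of the loop is nontrivial,
then Seidel's exact triangle forces this sequence to vanish.

\subsubsection*{Outline of the paper}

The rest of \S 1 discusses earlier work and states the results. In
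\S\ref{sec:general} we collect what we need about fillings and Floer cohomology.
The fiber is constructed in \S\ref{sec:model} and the fillings in
\S\ref{sec:bundles}. The Floer-theoretic obstruction is proved in
\S\ref{sec:tori}, and \S\ref{sec:proofs} uses it to finish the proofs.

\subsection{Some remarks on the context}

Spinal open books were introduced in \cite{LVW1}, and the theory of their
fillings in \cite{LVW2} has been extended in \cite{MRW,BRW}. They are used in
\cite{BVHM,Zhou} to build contact manifolds with infinitely many fillings.

The earlier construction closest to ours is due to Kartal \cite{Kartal}. He
studied symplectic fibrations over the punctured torus with monodromy around one
of the two generators, and noted that their contact boundary is independent of
this monodromy. Under vanishing hypotheses on the symplectic cohomology of the
fiber in low degrees, he distinguished them from the product by their wrapped
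Fukaya categories, thus obtaining diffeomorphic but inequivalent Weinstein
domains with the same contact boundary. Our bundles are the higher genus version
of his. What is new is that they lie in one symplectic deformation class, and
the invariant by which we distinguish them.

Fragility has been exploited before. Harris \cite{Harris} studied small
non-exact deformations of the exotic Stein domains of Maydanskiy
\cite{Maydanskiy}, and it underlies the subflexible domains of Murphy and Siegel
\cite{MurphySiegel}. In those constructions a fragile twist is applied to
vanishing cycles of a Lefschetz fibration over the disk. This changes the
monodromy of the open book on the boundary, so it does not provide a deformation
of fillings of a fixed contact manifold.

Our rank estimate is a version of the one used by Keating \cite{Keating} to find
free groups of Dehn twists. The way we encode a presentation is Mihailova's
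fiber product construction, see \cite{Miller}. Undecidability results for exotic
Liouville manifolds, with varying contact boundary, go back to Seidel
\cite{Seidel:biased}.

\subsection{Weak deformation does not imply Stein deformation}

We follow Massot, Niederkr\"uger and Wendl \cite{MNW} for the notion of weak
filling in arbitrary dimension.

\begin{defn}
Let $(W,\omega)$ be a compact symplectic manifold with oriented boundary
$(M,\xi=\ker\alpha)$. It is a \defin{weak filling} if
$(\omega+\tau\,d\alpha)|_\xi$ is nondegenerate for all $\tau\ge0$. It is a
\defin{strong filling} if $\omega$ has a primitive near $M$ that restricts to a
contact form for $\xi$. Two fillings are \defin{weakly} (or \defin{strongly})
\defin{deformation equivalent} if, after identifying them by a diffeomorphism,
they are joined by a smooth path of weak (or strong) fillings of a smooth path
of contact structures.
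\end{defn}

By \cite[Theorem~D]{MNW}, a filling is weak precisely when its boundary is
strictly pseudoconvex for some tame almost complex structure. For Stein domains
of dimension at least six, this is the only setting in which non-exact
deformations exist, since every path of strong fillings is then a Liouville
homotopy (Lemma~\ref{lemma:H2}).

\begin{thm}\label{thm:main}
For every $n\ge3$, there is a closed contact manifold of dimension $2n-1$ with
infinitely many Stein fillings that are all weakly deformation equivalent, but
whose completions are pairwise non-symplectomorphic. In particular, no two of
them are Stein, Liouville or strongly deformation equivalent.
\end{thm}

\subsection{Groups as invariants of fillings}

Theorem~\ref{thm:main} is a special case of the following.

\begin{thm}\label{thm:groups}
Fix integers $n\ge3$ and $d,q\ge1$. There exist a closed contact manifold
$(M,\xi)$ of dimension $2n-1$ and a number $s_0>0$ with the following property.
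To every presentation
$\pP=\langle e_1,\dots,e_d\mid R_1,\dots,R_q\rangle$
one can associate a smooth family $(W_\pP,\omega_{\pP,s})$, $s\in[0,s_0]$, of
weak fillings of $(M,\xi)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $(W_\pP,\omega_{\pP,0})$ is a Liouville filling, and is Liouville
homotopic to a Stein domain.
\item For each $s>0$, the fillings $(W_\pP,\omega_{\pP,s})$ for different $\pP$
are all symplectomorphic, by maps that restrict to the identity on $M$.
\item The symplectomorphism type of the completion of $(W_\pP,\omega_{\pP,0})$
determines the group presented by $\pP$ up to isomorphism.
\end{enumerate}
\end{thm}

Thus one path of weak fillings can have infinitely many inequivalent Stein
limits as $s\to0$. The group in (iii) is not seen by the topology: the manifolds
$W_\pP$ are all diffeomorphic, and their fundamental group is free.

\begin{cor}\label{cor:undecidable}
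For every $n\ge3$ there exist $d$, $q$ and a presentation $\pP_0$ such that no
algorithm decides, given $\pP$, whether $(W_\pP,\omega_{\pP,0})$ is strongly
deformation equivalent to $(W_{\pP_0},\omega_{\pP_0,0})$. All of these fillings
are weakly deformation equivalent.
\end{cor}

\subsection{What remains open}\label{sec:open}

The question in \cite{LVW2} can also be read as asking for a deformation through
\emph{strong} fillings, and we do not answer it in that form. For $n\ge3$, that
form is equivalent to asking whether Liouville homotopic Weinstein domains can
fail to be Weinstein deformation equivalent; compare \cite{Eliashberg} and
\cite[Remark~2.23]{AGEN}. Our invariant is preserved by Liouville homotopies, so
it cannot address this. We also have no examples in dimension four, where the
fiber would be a surface and would have no fragile symplectomorphisms.

\section{Generalities on fillings and Floer cohomology}\label{sec:general}

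Homology and Floer cohomology have coefficients in $\ZZ_2$ unless otherwise
indicated. The completion of a Liouville domain $W$ is written $\widehat W$.

\subsection{Deformations of fillings}

We use three standard facts from \cite{CE}. Every Weinstein domain is Weinstein
homotopic to a Stein domain. A Stein homotopy induces a Liouville homotopy.
Finally, Liouville homotopic domains have symplectomorphic completions.

\begin{lemma}\label{lemma:H2}
Let $W$ be a compact oriented $2n$-manifold with the homotopy type of an
$n$-dimensional complex, where $n\ge3$.
\begin{enumerate}[label=(\alph*)]
\item A path of symplectic forms on $W$ that is constant near $\p W$ is induced
by an isotopy that is constant near $\p W$.
\item A path of strong fillings on $W$ underlies a Liouville homotopy.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H^2(W,\p W;\RR)\cong H_{2n-2}(W;\RR)=0$, so (a) follows by Moser's
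argument. For (b), the primitives near $\p W$ whose Liouville vector fields point
outward form a convex set. They can thus be chosen smoothly in the parameter,
and the vanishing of $H^2(W,\p W;\RR)$ lets us extend them over $W$.
\end{proof}

\subsection{Floer cohomology}

All Lagrangians in this subsection are exact and orientable, and gradings are
taken modulo two and suppressed. We write $\hf(N,N')=\dim HF(N,N')$. The
following results will be quoted.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:triangle}
Let $F$ be a Liouville domain with $c_1(F)=0$, let $S\subset F$ be a parametrized
Lagrangian sphere of dimension at least two, and let $N\subset F$ be a closed
Lagrangian. The derived Fukaya category of $F$ contains an exact triangle
\[
HF(S,N)\otimes S\xrightarrow{\ \mathrm{ev}\ }N\longrightarrow\tau_S(N)
\longrightarrow HF(S,N)\otimes S,
\]
where $\tau_S$ is the Dehn twist \cite[Corollary~17.17]{Seidel:book}. Moreover,
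$HF(S,S)\cong\ZZ_2[\epsilon]/(\epsilon^2)$ as a ring.

\item\label{F:GPS}
Let $T$ be a Liouville manifold containing $\widehat F\times T^*I$ as a Liouville
subsector, where $I$ is a closed interval, and let $\ell$ be the cotangent fiber
over an interior point of $I$. K\"unneth stabilization followed by the inclusion
of sectors gives an $A_\infty$-functor from the Fukaya category of $F$ to the
wrapped Fukaya category of $T$, sending $N$ to $N\times\ell$ \cite{GPS1,GPS2}.
Hence for each closed Lagrangian $K\subset T$, the assignment
\[
N\longmapsto HF(K,N\times\ell)
\]
extends to a cohomological functor from the derived Fukaya category of $F$ to
finite-dimensional vector spaces. (The product $N\times\ell$ is made cylindrical
outside a large compact set, which does not affect its intersections with $K$.)

\item\label{F:escape}
Let $U\subset F$ be a Liouville subdomain, and suppose that the Liouville form
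vanishes on two Lagrangians near $\p U$ and outside $U$. Choose a Hamiltonian
that is linear in the radial coordinate near $\p U$, and an almost complex
structure of contact type there. Then Floer strips between chords in $U$ do not
leave $U$ \cite[Lemma~7.2]{AS}.

\item\label{F:APS}
Let $B$ be a closed manifold and $Q\subset B$ a closed submanifold. The wrapped
Floer cohomology of the conormal bundle of $Q$ in $T^*B$ is isomorphic to the
homology of the space of paths in $B$ with both ends on $Q$ \cite{APS}.
\end{enumerate}

The next estimate is essentially due to Keating \cite{Keating}, who treats
arbitrary powers of the twist. We need it for functors rather than Lagrangians,
so we include a proof.

\begin{lemma}\label{lemma:rank}
In the setting of \ref{F:triangle}, let $\mathcal M$ be a cohomological functor
from the derived Fukaya category of $F$ to finite-dimensional vector spaces, and
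write $x(N)=\dim\mathcal M(N)$. Then for $e\in\{\pm1,\pm2\}$,
\[
x(N)+x\big(\tau_S^e(N)\big)\ \ge\ \hf(S,N)\cdot x(S).
\]
\end{lemma}
\begin{proof}
Since $\hf(S,\tau_S^eN)=\hf(S,N)$, we may exchange the roles of $N$ and
$\tau_S^eN$ and assume $e>0$. The case $e=1$ is immediate from \ref{F:triangle}.

For $e=2$, write $E=HF(S,N)$, $E_1=HF(S,\tau_SN)$ and $A=HF(S,S)$. There are two
exact triangles
\[
E\otimes S\to N\to\tau_SN\xrightarrow{\ \delta\ }E\otimes S,
\qquad
E_1\otimes S\xrightarrow{\ \mathrm{ev}\ }\tau_SN\to\tau_S^2N\to E_1\otimes S .
\]
By the octahedral axiom, the cone $C$ of the composite $N\to\tau_S^2N$ is
isomorphic to the cone of
$\vartheta=\delta\circ\mathrm{ev}:E_1\otimes S\to E\otimes S$.
Viewed as an element of $\Hom(E_1,E\otimes A)$, the morphism $\vartheta$ is the
map $\delta_*$ obtained by applying $\Hom(S,\cdot)$ to $\delta$.

Apply $\Hom(S,\cdot)$ to the first triangle. The multiplication map
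$E\otimes A\to E$ is surjective, so $\delta_*$ is an isomorphism from $E_1$ onto
its kernel, which is
\[
\{\,y\otimes\epsilon+y\epsilon\otimes1 \mid y\in E\,\}\cong E .
\]
Under this identification, $\mathcal M(\vartheta)$ is the endomorphism
$1\otimes\epsilon+\epsilon\otimes1$ of $E\otimes\mathcal M(S)$. In characteristic
two its square is zero, so its rank is at most half of $\dim E\cdot x(S)$.
Therefore
\[
x(N)+x(\tau_S^2N)\ \ge\ x(C)=2\dim E\cdot x(S)-2\rank\mathcal M(\vartheta)
\ \ge\ \dim E\cdot x(S). \qedhere
\]
\end{proof}

\section{A model fiber with fragile symplectomorphisms}\label{sec:model}

From now on, $m=n-1\ge2$. The main goal of this section is the following.

\begin{prop}\label{prop:fiber}
There exist a simply connected Weinstein domain $(P,\lambda)$ of dimension $2m$
with $c_1(P)=0$, a smooth map $r:P\to S^2$, an area form $\sigma$ on $S^2$, and
embeddings $\iota,\iota'_s:S^m\to\mathring P$ depending smoothly on small
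$s\ge0$, with the following properties. Write $\omega_s=d\lambda+s\,r^*\sigma$,
$L=\iota(S^m)$ and $L'=\iota'_0(S^m)$.
\begin{enumerate}[label=(\alph*)]
\item The group $H_m(P)$ is spanned by closed orientable exact Lagrangians, one
of which has intersection number $1$ with $L$.
\item Both $\iota$ and $\iota'_s$ are $\omega_s$-Lagrangian. If $s>0$, they are
isotopic through $\omega_s$-Lagrangian embeddings.
\item $\hf(L,L')\ge3$.
\end{enumerate}
\end{prop}

\subsection{The domain}

Let $Q$ be a point if $m=2$ and the round sphere $S^{m-2}$ otherwise. Give
$B=S^2\times Q$ the product metric, where $S^2\subset\RR^3$ is the unit sphere,
and let $U\subset T^*B$ be the unit disk bundle. Fix $q_0\in S^2$, and let
\[
\Delta=D^*_{q_0}S^2\times Q\subset U
\]
be the conormal disk bundle of $\{q_0\}\times Q$. Its boundary is a Legendrian
copy of $S^1\times Q$ in $\p U$.

Let $\Delta_+$ be $D^2$ if $m=2$ and $S^1\times D^{m-1}$ otherwise. Then
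$\p\Delta_+=\p\Delta$, and $\Delta\cup\Delta_+$ is diffeomorphic to $S^m$. Attach
Weinstein handles to $U$ along isotropic spheres in $\p\Delta$, following a
handle decomposition of $\Delta_+$ relative to its boundary (cf.~\cite{EGL}). The
resulting Weinstein domain contains a Lagrangian sphere
\[
L=\Delta\cup\Delta_+
\]
on which the Liouville form vanishes. Fix a parametrization $\iota$ of $L$.
Finally, plumb on a copy of $D^*S^m$ at an interior point of $\Delta_+$, and call
its zero section $L_*$. This defines $P$.

The domain $P$ deformation retracts to $B\cup L\cup L_*$, where
$B\cap L=\{q_0\}\times Q$ and $L\cap L_*$ is one transverse point. By van
Kampen's theorem, $P$ is simply connected. The Mayer--Vietoris sequence shows
that $H_m(P)$ has basis $[B],[L],[L_*]$, which proves (a). It also shows that
$H_2(P;\ZZ)$ is spanned by classes carried by these three Lagrangians, so
$c_1(P)=0$.

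The projection $U\to S^2$ is constant on $\Delta$. It therefore extends to a
smooth map $r:P\to S^2$ with $r(L)=\{q_0\}$. In particular, $L$ is
$\omega_s$-Lagrangian for all $s$.

\subsection{The second sphere}

We now recall Seidel's argument from \cite[\S 1]{Seidel:lectures}. Write
\[
T^*S^2=\{(q,p)\in\RR^3\times\RR^3\mid |q|=1,\ q\cdot p=0\},
\]
and add $s$ times the pullback of the round area form $\sigma$ to the canonical
symplectic form. For the appropriate orientation of $\sigma$, the action of
$\mathrm{SO}(3)$ then has moment map
\[
\mu_s(q,p)=q\times p+sq,\qquad |\mu_s|=\sqrt{|p|^2+s^2}.
\]
Where $\mu_s\neq0$, the Hamiltonian flow $\mathcal R_s^t$ of $|\mu_s|$ is rotation
by the angle $t$ about the axis $\mu_s$. It is $2\pi$-periodic and preserves
$|p|$. For $s=0$ it is the normalized geodesic flow.

Fix $j\in\NN$ and a smooth nondecreasing function $\theta:[0,\infty)\to[0,2\pi j]$
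that vanishes near $0$ and equals $2\pi j$ on $[1/2,\infty)$. Define
\[
\psi_s(q,p)=\mathcal R_s^{\theta(|p|)}(q,p).
\]
This is the time-one flow of a function of $|\mu_s|$, so it is symplectic for the
deformed form. It is the identity near the zero section and on $\{|p|\ge1/2\}$,
so it depends smoothly on $s$, including at $s=0$. If $s>0$, then $\mu_s$ vanishes
nowhere. In that case
\begin{equation}\label{eqn:fragile}
(q,p)\longmapsto\mathcal R_s^{\,t(\theta(|p|)-2\pi j)}(q,p),\qquad t\in[0,1],
\end{equation}
is a symplectic isotopy from the identity to $\psi_s$, supported in
$\{|p|\le1/2\}$.

Define $\iota'_s$ to be $(\psi_s\times\Id)\circ\iota$ on $\iota^{-1}(\Delta)$ and
$\iota$ elsewhere. On $U$, the form $\omega_s$ is the sum of the deformed form on
$T^*S^2$ and the canonical form on $T^*Q$. Hence $\iota'_s$ is an
$\omega_s$-Lagrangian embedding. Substituting \eqref{eqn:fragile} for $\psi_s$
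gives the isotopy required in (b).

\subsection{The Floer cohomology of the two spheres}

The following lemma completes the proof of Proposition~\ref{prop:fiber}.

\begin{lemma}
We have $\hf(L,L')\to\infty$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Let $\varrho$ denote the norm on $T^*B=\widehat U$, and let $\widehat\Delta$ be
the full conormal bundle. Geodesics normal to $\{q_0\}\times Q$ have constant
$Q$-component. This has two consequences. First, all Reeb chords of $\p\Delta$
have lengths in $2\pi\NN$. Second, the Lagrangian
$\widehat\Delta'=(\psi_0\times\Id)(\widehat\Delta)$ is the image of
$\widehat\Delta$ under the time-one flow of $h(\varrho)$, where $h'=\theta$. This
Hamiltonian has slope $2\pi j$ at infinity.

Outside $U$, both $L$ and $L'$ equal $\Delta_+$. Choose a small Hamiltonian $H$ on
$P$ that equals $\varepsilon\varrho$ near $\p U$, with $0<\varepsilon<2\pi$, such
that all $H$-chords from $L'$ to $L$ are nondegenerate. Each chord lies either
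inside or outside $U$. We may choose $H$ outside $U$ independently of $j$, so the
number $c$ of chords outside $U$ does not depend on $j$.

Write the Floer differential as a block matrix with respect to this splitting.
By \ref{F:escape}, the block $\p_{\mathrm{in}}$ from inside chords to inside
chords is the differential of $CF(\widehat\Delta',\widehat\Delta;H)$ in $T^*B$.
Its cohomology is $HF_j$, the Floer cohomology of $\widehat\Delta$ with itself at
slope $2\pi j+\varepsilon$. The full differential has rank at most
$\rank\p_{\mathrm{in}}+2c$. Therefore
\[
\hf(L,L')\ \ge\ \dim HF_j-3c .
\]
By \ref{F:APS}, the direct limit of the groups $HF_j$ is
$H_*(\Omega S^2\times Q)$, which is infinite-dimensional. It follows that
$\dim HF_j\to\infty$.
\end{proof}

Fix $j$ so that $\hf(L,L')\ge3$. By (b), the two spheres are smoothly isotopic, so
$[L]=[L']$ in $H_m(P)$.

\subsection{A free group of fragile symplectomorphisms}

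In the free group on two letters $a$ and $b$, consider the subgroup
\[
G=\langle ab^{-1},\ a^{-1}b\rangle .
\]

\begin{lemma}\label{lemma:words}
The group $G$ is free of rank two. Each nontrivial element of $G$ is conjugate in
$\langle a,b\rangle$ to a word $z_1^{k_1}\cdots z_{2l}^{k_{2l}}$ with $l\ge1$, in
which the letters $z_i$ alternate between $a$ and $b$, and $1\le|k_i|\le2$.
\end{lemma}
\begin{proof}
The generators and their inverses are the four blocks $ab^{-1}$, $ba^{-1}$,
$a^{-1}b$ and $b^{-1}a$. When two blocks are concatenated, cancellation occurs
only if they are inverse to each other. A cyclically reduced word in the blocks
is therefore cyclically reduced in $a$ and $b$. Each block contains both letters,
so no letter occurs three times in a row.
\end{proof}

A Dehn twist is determined by a parametrized Lagrangian sphere together with
auxiliary choices that form a connected space. These choices can be made smoothly
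along paths of symplectic forms and spheres. We thus obtain smooth families of
Dehn twists $a_s$ and $b_s$ of $(P,\omega_s)$ along $\iota$ and $\iota'_s$,
supported in $\mathring P$. For $g\in G$, let $g_s$ be the corresponding word in
$a_s$ and $b_s$. We abbreviate $g_0$ to $g$.

\begin{lemma}\label{lemma:fragile}
Each $g\in G$ acts trivially on $H_m(P)$. For $s>0$, the map $g_s$ is isotopic to
the identity through compactly supported symplectomorphisms of
$(\mathring P,\omega_s)$.
\end{lemma}
\begin{proof}
The exponents in $g$ add up to zero. By Proposition~\ref{prop:fiber}(b), $b_s$ is
symplectically isotopic to $a_s$ for $s>0$. This gives the second claim, and the
first follows from it.
\end{proof}

Our fiber will be the boundary connected sum of two copies of $P$,
\[
F=P_1\,\natural\,P_2 .
\]
It is a simply connected Weinstein domain with $c_1(F)=0$, and
$H_m(F)=H_m(P_1)\oplus H_m(P_2)$. The group $G\times G$ acts on it, with the $i$th
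factor supported in $P_i$. Let $L_i$ be the copy of $L$ in $P_i$. The Floer
cohomology of closed exact Lagrangians in $P_i$ is the same when computed in $F$.
We extend the two copies of $r$ to a smooth map $r:\widehat F\to S^2$, and set
$\Omega=r^*\sigma$.

\section{Flat bundles as fillings of a spinal open book}\label{sec:bundles}

\subsection{The bundles and their common boundary}

Let $\Sigma$ be a compact oriented surface of genus $\nu\ge1$ with connected
boundary. Fix Weinstein structures $(\lambda_F,f_F)$ on $\widehat F$ and
$(\lambda_\Sigma,f_\Sigma)$ on $\widehat\Sigma$, with nonnegative exhausting
Lyapunov functions. Denote their Liouville vector fields by $Z_F$ and $Z_\Sigma$.

Choose disjoint co-oriented simple closed curves
$\delta_1,\dots,\delta_\nu\subset\mathring\Sigma$ with connected complement. Give
them disjoint closed annular neighborhoods $A_i\subset\mathring\Sigma$ that
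contain no critical points of $f_\Sigma$. Recording the crossings of a loop with
these curves defines a surjection onto a free group,
\[
\kappa:\pi:=\pi_1(\Sigma)\longrightarrow\langle x_1,\dots,x_\nu\rangle .
\]

Let $\rho=(\rho_1,\rho_2):\pi\to G\times G$ be a homomorphism that factors through
$\kappa$. Cut $\widehat F\times\widehat\Sigma$ along each
$\widehat F\times\delta_i$, and reglue by the element $\phi_i\in G\times G$ that
makes the monodromy equal to $\rho$. The result is a flat symplectic bundle
\[
\widehat F\hookrightarrow X_\rho\to\widehat\Sigma,
\]
whose symplectic form is locally $d\lambda_F+d\lambda_\Sigma$.

The gluing maps are supported in $\mathring F$, and the curves lie in
$\mathring\Sigma$. So the complement in $X_\rho$ of the compact subbundle $E_\rho$
with fiber $F$ and base $\Sigma$ is canonically the complement of $F\times\Sigma$
in the product. Fix $c>\max_Ff_F+\max_\Sigma f_\Sigma$. Then the hypersurface
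\[
M=\{f_F+f_\Sigma=c\},\qquad
\xi=\ker(\lambda_F+\lambda_\Sigma)|_{TM},
\]
lies in this complement. It is a contact manifold independent of $\rho$, namely
the spinal open book with page $F$, vertebra $\Sigma$ and trivial monodromy. Let
$W_\rho\subset X_\rho$ be the compact domain that it bounds.

\subsection{Stein structures}

\begin{prop}\label{prop:Stein}
The domain $W_\rho$ is a Liouville filling of $(M,\xi)$ with completion $X_\rho$,
and it is Liouville homotopic to a Stein domain.
\end{prop}
\begin{proof}
Since $H^1_c(\widehat F;\RR)\cong H_{2m-1}(F;\RR)=0$, we have
$\phi_i^*\lambda_F=\lambda_F+dh_i$ for a function $h_i$ supported in
$\mathring F$. Over $A_i$, use the trivialization that extends the one on the
incoming side of $\delta_i$. Let $\chi_i:A_i\to[0,1]$ equal $0$ near the incoming
boundary and $1$ near the other one. For $C\ge1$, define on $\widehat F\times A_i$
\[
\lambda_C=\lambda_F+d(\chi_ih_i)+C\lambda_\Sigma,\qquad
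f=(1-\chi_i)\,f_F+\chi_i\,(f_F\circ\phi_i).
\]
Extend these by $\lambda_F+C\lambda_\Sigma$ and $f_F$ over the rest of
$\widehat\Sigma$. Both are smooth on $X_\rho$.

Each $\lambda_C$ is a Liouville form, and $d\lambda_1$ is the given symplectic
form. The Liouville vector field $Z_C$ equals $Z_F+Z_\Sigma$ outside the compact
sets $F\times A_i$. This proves the first claim, and it shows that
$(W_\rho,\lambda_C)$ is a Liouville homotopy as $C$ varies.

On $F\times A_i$, the vertical part of $Z_C$ does not depend on $C$, and its
horizontal part is $Z_\Sigma+O(1/C)$. Since $df_\Sigma(Z_\Sigma)>0$ on $A_i$, we
can fix $C$ so large that $df_\Sigma(Z_C)>0$ on each $F\times A_i$. For $C'$ large,
the function $\Psi=f+C'f_\Sigma$ then satisfies $d\Psi(Z_C)>0$ on these sets.
Everywhere else, $(\lambda_C,\Psi)$ is locally a product of Weinstein structures.
Thus $\Psi$ is an exhausting Morse--Lyapunov function for $Z_C$.

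A large sublevel set of $\Psi$ is a Weinstein domain, and it differs from
$(W_\rho,\lambda_C)$ by a collar swept out by the flow of $Z_C$. The two are
therefore Liouville homotopic.
\end{proof}

\subsection{The non-exact deformation}

\begin{prop}\label{prop:deform}
There is a number $s_0>0$, independent of $\rho$, and for each $\rho$ a smooth
family $\omega_{\rho,s}$, $s\in[0,s_0]$, of symplectic forms on $W_\rho$, such
that:
\begin{enumerate}[label=(\alph*)]
\item $\omega_{\rho,0}=d\lambda_1$, and each $(W_\rho,\omega_{\rho,s})$ is a weak
filling of $(M,\xi)$.
\item For $s>0$, the filling $(W_\rho,\omega_{\rho,s})$ is symplectomorphic to the
one for the trivial homomorphism, by a map equal to the identity near $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha=(\lambda_F+\lambda_\Sigma)|_{TM}$. Choose $s_0$ so that for
$s\le s_0$, the results of \S\ref{sec:model} apply, the form
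$d\lambda_F+s\Omega$ is symplectic on $\{f_F\le c\}$, and
$(d\alpha+s\Omega)|_\xi$ is nondegenerate.

Repeat the cutting and gluing with the form $d\lambda_F+s\Omega+d\lambda_\Sigma$
and the gluing maps $(\phi_i)_s$, which preserve it. This produces a smooth family
of compact symplectic manifolds. Their boundary collars are canonically identified
with the collar of $M$ in the product. Trivializing the family relative to these
collars gives the forms $\omega_{\rho,s}$. For $\tau\ge0$,
\[
(\omega_{\rho,s}+\tau\,d\alpha)|_\xi
=(1+\tau)\Big(d\alpha+\frac{s}{1+\tau}\,\Omega\Big)\Big|_\xi
\]
is nondegenerate. This proves (a).

Now fix $s>0$. By Lemma~\ref{lemma:fragile}, each $(\phi_i)_s$ can be joined to the
identity through compactly supported symplectomorphisms of
$(\mathring F,d\lambda_F+s\Omega)$. The curves $\delta_i$ are disjoint, so these
isotopies need not satisfy any compatibility condition. Gluing with them yields a
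smooth family of symplectic manifolds, constant near the boundary, that joins
$(W_\rho,\omega_{\rho,s})$ to the untwisted one. By
Proposition~\ref{prop:Stein}, $W_\rho$ has the homotopy type of an $n$-dimensional
complex. So (b) follows from Lemma~\ref{lemma:H2}(a).
\end{proof}

\section{Exact Lagrangians in mapping tori}\label{sec:tori}

For $\phi\in G\times G$, consider the symplectic mapping torus
\[
T_\phi=(\widehat F\times\RR^2)\big/\,(y,t+1,p)\sim(\phi(y),t,p),
\]
with symplectic form $d\lambda_F+dp\wedge dt$. Write $\phi^*\lambda_F=\lambda_F+dh$
with $h$ compactly supported. Choose $\chi:[0,1]\to[0,1]$ vanishing on $[0,1/2]$
and equal to $1$ near $1$. The primitive
\begin{equation}\label{eqn:primitive}
\lambda_F+p\,dt+d\big(\chi(t)h\big),\qquad t\in[0,1],
\end{equation}
makes $T_\phi$ a Liouville manifold containing the sector
$\widehat F\times T^*[0,1/2]$. Let $\ell$ be the cotangent fiber over $t=1/4$.

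Intersection with the hypersurface $\{t=1/4\}$ defines the boundary map
$\p:H_n(T_\phi)\to H_m(F)$ of the Wang sequence. For closed submanifolds
$K^n\subset T_\phi$ and $N^m\subset F$, it satisfies
\begin{equation}\label{eqn:Wang}
K\cdot(N\times\ell)=\p[K]\cdot[N]\in\ZZ_2 .
\end{equation}

\begin{prop}\label{prop:obstruction}
Let $\phi=(g^1,g^2)\in G\times G$, and suppose $g^i\neq1$ in $G$. Then every closed
orientable exact Lagrangian $K\subset T_\phi$ satisfies $\p[K]\cdot[L_i]=0$.
\end{prop}
\begin{proof}
Write $g=g^i$, and let $L$, $L'$, $a=\tau_L$ and $b=\tau_{L'}$ refer to the summand
$P_i$. For a closed orientable exact Lagrangian $N\subset P_i$, set
\[
x(N)=\dim HF(K,N\times\ell).
\]
By \ref{F:GPS}, Lemma~\ref{lemma:rank} applies to $x$.

\textsl{Step~1: Periodicity.}
The Hamiltonian flow of $p$ translates the coordinate $t$. After one full turn, it
carries $N\times\ell$ to $\phi(N)\times\ell$ through an isotopy of properly
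embedded exact Lagrangians. Since $K$ is closed, this isotopy preserves Floer
cohomology with $K$. The other component of $\phi$ is the identity on $P_i$, so
\begin{equation}\label{eqn:periodic}
x(g(N))=x(N).
\end{equation}

\textsl{Step~2: A sequence of spheres.}
By Lemma~\ref{lemma:words}, $g=w_0\,z_1^{k_1}\cdots z_{2l}^{k_{2l}}\,w_0^{-1}$ for some
$w_0\in\langle a,b\rangle$. Extend $z_\mu$ and $k_\mu$ periodically to all
$\mu\ge1$. Put $S_a=L$ and $S_b=L'$, and define
\[
w_\mu=w_0\,z_1^{k_1}\cdots z_\mu^{k_\mu},\qquad
N_\mu=w_\mu(S_{z_\mu})=w_{\mu-1}(S_{z_\mu}).
\]
The last equality holds because a Dehn twist preserves its own sphere. Since
$w_{\mu+2l}=g\,w_\mu$, we have $N_{\mu+2l}=g(N_\mu)$. By \eqref{eqn:periodic}, the
sequence $x_\mu=x(N_\mu)$ is periodic with period $2l$.

For $\mu\ge2$, we have $z_{\mu+1}=z_{\mu-1}$ and
$\tau_{N_\mu}=w_{\mu-1}z_\mu w_{\mu-1}^{-1}$. Hence
\[
N_{\mu+1}=w_{\mu-1}z_\mu^{k_\mu}(S_{z_{\mu-1}})=\tau_{N_\mu}^{k_\mu}(N_{\mu-1}).
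\]
Moreover, $w_{\mu-1}$ maps the pair $\{L,L'\}$ to $\{N_{\mu-1},N_\mu\}$, so
$\hf(N_\mu,N_{\mu-1})=\hf(L,L')\ge3$.

\textsl{Step~3: Vanishing.}
Since $1\le|k_\mu|\le2$, Lemma~\ref{lemma:rank} gives
\[
x_{\mu-1}+x_{\mu+1}\ \ge\ 3\,x_\mu\qquad\text{for all }\mu\ge2 .
\]
Summing over a period yields $2\sum x_\mu\ge3\sum x_\mu$. So every $x_\mu$ is zero.

Modulo two we have $[L]=[L']$ and $[L]\cdot[L]=\chi(S^m)=0$. By the
Picard--Lefschetz formula, $a$ and $b$ fix this class, and thus $[N_\mu]=[L]$. The
parity of $x_\mu$ is the intersection number $K\cdot(N_\mu\times\ell)$. The claim
now follows from \eqref{eqn:Wang}.
\end{proof}

\section{Symplectic structure $\Rightarrow$ monodromy}\label{sec:proofs}

\subsection{A group-valued invariant}

Let $X$ be a connected exact symplectic $2n$-manifold with torsion-free fundamental
group $\pi$ and universal cover $\widetilde X$. Assume that
$V=H_{n-1}(\widetilde X)$ is finite-dimensional. For $\gamma\neq1$ in $\pi$, the
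Wang sequence of the infinite cyclic covering
$\widetilde X\to X_\gamma:=\widetilde X/\langle\gamma\rangle$ contains a map
\[
\p:H_n(X_\gamma)\to V .
\]
Call a closed orientable Lagrangian $K\subset X_\gamma$ \defin{admissible} if
\emph{some} primitive of the symplectic form on $X_\gamma$ is exact on $K$. Let
$V(\gamma)\subset V$ be the span of the classes $\p[K]$ of all admissible
Lagrangians. For each nonzero linear map $\beta:V\to\ZZ_2$, set
\[
\Pi(\beta)=\{1\}\cup\{\gamma\neq1\mid\beta|_{V(\gamma)}\neq0\}\subset\pi .
\]

\begin{defn}
The group $\Gamma(X)$ is the quotient of $\pi$ by the normal closure of the union of
those sets $\Pi(\beta)$ that are minimal with respect to inclusion.
\end{defn}

The definition involves neither a choice of primitive nor any structure at infinity.
Hence the isomorphism type of $\Gamma(X)$ depends only on the symplectomorphism type
of $X$.

\begin{prop}\label{prop:Gamma}
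Suppose $\rho_1$ and $\rho_2$ have the same image in $G$. Then
\[
\Gamma(X_\rho)\cong\pi\big/(\ker\rho_1\cdot\ker\rho_2).
\]
\end{prop}
\begin{proof}
Since $F$ is simply connected, the fundamental group of $X=X_\rho$ is the free group
$\pi=\pi_1(\Sigma)$. We have $V=V_1\oplus V_2$ with $V_i=H_m(P_i)$, and the monodromy
acts trivially on $V$ by Lemma~\ref{lemma:fragile}. For $\gamma\neq1$, the cover
$X_\gamma$ is the flat $\widehat F$-bundle over an open annulus with monodromy
$\rho(\gamma)$. Let $\beta_i:V\to\ZZ_2$ be the intersection number with $[L_i]$. By
Proposition~\ref{prop:fiber}(a), it is nonzero on $V_i$. We make two claims for
$\gamma\neq1$.

\textsl{Claim~1: If $\rho_i(\gamma)=1$, then $V_i\subset V(\gamma)$.}
In this case the monodromy is the identity on $P_i$. For each closed orientable exact
Lagrangian $N\subset P_i$, the product of $N$ with an essential embedded circle in the
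annulus is a Lagrangian $K\subset X_\gamma$ with $\p[K]=[N]$. The pullback of
$\lambda_1$ has no periods along $N$. Its period along the circle can be removed by
subtracting a closed $1$-form pulled back from the annulus. So $K$ is admissible, and
the claim follows from Proposition~\ref{prop:fiber}(a).

\textsl{Claim~2: If $\rho_i(\gamma)\neq1$, then $\beta_i$ vanishes on $V(\gamma)$.}
An admissible Lagrangian $K$ lies over a compact essential subannulus. Embed this
subannulus in $T^*S^1$ as an essential annulus, preserving area. The flat bundle over
it then embeds symplectically in $T_{\rho(\gamma)}$, compatibly with $\p$. The primitive
that is exact on $K$ differs from \eqref{eqn:primitive} by a closed form. As $F$ is
simply connected, that form is cohomologous to a multiple of $dt$. After a translation
in $p$, the image of $K$ is therefore exact in $T_{\rho(\gamma)}$, and
Proposition~\ref{prop:obstruction} applies.

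The two claims give $\Pi(\beta_i)=\ker\rho_i$. Any nonzero $\beta$ is nonzero on $V_1$
or on $V_2$, so by Claim~1, $\Pi(\beta)$ contains $\ker\rho_1$ or $\ker\rho_2$. The
minimal sets $\Pi(\beta)$ are thus the minimal ones among these two kernels. Neither
kernel can properly contain the other, since that would give a surjective but
non-injective endomorphism of their common image, and finitely generated free groups
are Hopfian. So the union of the minimal sets is $\ker\rho_1\cup\ker\rho_2$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Identify the free group $\langle e_1,\dots,e_d\rangle$ with a subgroup of $G$. Let
$\Sigma$ have genus $\nu=d+q$. Given $\pP$, let $\rho=\rho_\pP$ be the composition of
$\kappa$ with the homomorphism
\begin{equation}\label{eqn:Mihailova}
x_k\longmapsto(e_k,e_k)\quad(1\le k\le d),\qquad
x_{d+k}\longmapsto(R_k,1)\quad(1\le k\le q).
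\end{equation}
Set $(W_\pP,\omega_{\pP,s})=(W_\rho,\omega_{\rho,s})$. The data $(M,\xi)$ and $s_0$ do
not depend on $\pP$. Statements (i) and (ii) are Propositions~\ref{prop:Stein}
and~\ref{prop:deform}.

Both $\rho_1$ and $\rho_2$ have image $\langle e_1,\dots,e_d\rangle$, and $\rho_2$
identifies $\pi/\ker\rho_2$ with this group. The subgroup $\ker\rho_1$ is normally
generated by $\ker\kappa$ together with lifts of the elements
$x_{d+k}^{-1}R_k(x_1,\dots,x_d)$. Under $\rho_2$, these map to $1$ and $R_k$
respectively. Proposition~\ref{prop:Gamma} therefore gives
\[
\Gamma(X_\rho)\cong\langle e_1,\dots,e_d\mid R_1,\dots,R_q\rangle,
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:groups} with $d=q=1$ to the presentations
$\langle e\mid e^k\rangle$ for $k\in\NN$. By (i) and Gray's theorem, we obtain Stein
fillings of $(M,\xi)$. To join any two of them through weak fillings, follow the
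Liouville homotopy of (i), increase $s$ from $0$ to $s_0$, apply the symplectomorphism
of (ii), and then reverse these steps for the second filling.

By (iii), the completions are pairwise non-symplectomorphic. A Stein homotopy induces a
Liouville homotopy, and so does a strong deformation by Lemma~\ref{lemma:H2}(b). Either
would make the completions symplectomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
The proof of the Adian--Rabin theorem (see \cite{Miller}) provides numbers $d$ and $q'$
such that no algorithm decides whether a presentation with $d$ generators and $q'$
relators defines the trivial group. Put $q=q'+d$, and append $d$ empty relators to each
such presentation. Let $\pP_0$ have $q'$ empty relators followed by $e_1,\dots,e_d$. We
show that $W_\pP$ is strongly deformation equivalent to $W_{\pP_0}$ if and only if $\pP$
presents the trivial group. The ``only if'' direction follows from
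Lemma~\ref{lemma:H2}(b) and Theorem~\ref{thm:groups}(iii).

Suppose that $\pP$ presents the trivial group. In the tuple \eqref{eqn:Mihailova}, the
first $d+q'$ entries generate a subgroup containing $(w,1)$ for every $w$ in the normal
closure of the relators. In particular it contains each $(e_k,1)$. Nielsen moves can
therefore replace the last $d$ entries, which are trivial, by $(e_1,1),\dots,(e_d,1)$.
These can then be used to make the entries $(R_k,1)$ trivial. The result is the tuple
for $\pP_0$.

Regard $\Sigma$ as the complement of a disk in the boundary of a handlebody with
meridians $\delta_1,\dots,\delta_\nu$, so that $\kappa$ is induced by the inclusion.
Each Nielsen move is realized by sliding, exchanging or flipping handles away from that
disk. Hence there is a diffeomorphism $\varphi$ of $\Sigma$, equal to the identity near
$\p\Sigma$, with $\rho_{\pP_0}=\rho_\pP\circ\varphi_*$. By Moser's theorem we may assume
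that it preserves area. It then lifts to a symplectomorphism of flat bundles
$E_{\rho_{\pP_0}}\to E_{\rho_\pP}$.

Use this map to regard the two Liouville forms as primitives of the same symplectic form.
Both Liouville vector fields point outward along both boundary faces, and so do their
convex combinations. Rounding the corners gives a Liouville homotopy. Since $W_\rho$
differs from the rounded $E_\rho$ by a collar swept out by the Liouville flow, this
completes the proof.
\end{proof}

\end{document}
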